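\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H^{d-1}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title[A weak field approach to the Winterbottom construction]
{The Winterbottom shape in finite range Ising ferromagnets: A weak field approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bodineau, Ioffe and Velenik on the
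shape of an Ising droplet in contact with a wall. The cost of a droplet is
measured by a magnetic field of order $1/N$ and is computed with correlation
inequalities. The proof needs neither Pisztora's coarse graining nor
percolation in slabs, and it treats both signs of the wall field at once.
\end{abstract}
\maketitle

\section{Introduction and Results}

\subsection{The variational problem}
A droplet resting on a wall pays a surface tension $\tau$ along its free
boundary, and a price $\Delta$, of either sign, per unit area of contact.
Let $\tau$ be a norm on $\R^d$ and let
$-\tau(\vec e_d)<\Delta\le\tau(\vec e_d)$. For a bounded set
$A\subset\{x_d\ge0\}$ of finite perimeter, with reduced boundary $\partial^*A$
and outer normal $\vec n$, put
\[
\cW(A)=\int_{\partial^*A\cap\{x_d>0\}}\tau(\vec n)\,d\cH
+\Delta\,\cH\big(\partial^*A\cap\{x_d=0\}\big).
\]
Put $\cW(A)=\infty$ if the perimeter is infinite. Winterbottom \cite{Wi}
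obtained the optimal droplet of volume $v$ by truncating the Wulff shape:
\[
\cK=\{x:\ x\cdot\vec n\le\tau(\vec n)\text{ for all }\vec n,\ \ x_d\ge-\Delta\},
\qquad
\cK(v)=(v/|\cK|)^{1/d}\,(\cK+\Delta\vec e_d).
\]

Let us recall why it is optimal. The Wulff theorem \cite{Ta,FM} states that, for
a convex body $\cK$ with support function $h$ and a bounded set $A$ of finite
perimeter and positive volume,
$\int_{\partial^*A}h(\vec n)\,d\cH\ge d|\cK|^{1/d}|A|^{1-1/d}$, with equality
exactly when $A$ is a dilated translate of $\cK$ up to a null set. In our case
$h\le\tau$ and $h(-\vec e_d)=\Delta$, and $h(\vec n)=\tau(\vec n)$ along the free
boundary of $\cK(v)$. Hence
\begin{equation}\label{wulff}
\cW(A)\ge d|\cK|^{1/d}v^{1-1/d}=\cW(\cK(v))\qquad\text{whenever }|A|\ge v>0,
\end{equation}
and equality forces $A$ to be a translate of $\cK(v)$. If
$\Delta<\tau(\vec e_d)$ the translation must be horizontal, since lifting the
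flat bottom off the wall raises $\cW$.

\subsection{Earlier microscopic derivations}
For the planar nearest neighbor Ising model this picture was established by
Pfister and Velenik \cite{PV}. In dimensions $d\ge3$ the Wulff construction is
due to Cerf \cite{Ce} for percolation, and to Bodineau \cite{Bo1} and Cerf and
Pisztora \cite{CP} for the Ising model; see also the review \cite{BIV1}. The
wall, and general finite range interactions, were treated by Bodineau, Ioffe
and Velenik \cite{BIV}, whose two main theorems we reprove here.

The proof in \cite{BIV} rests on Pisztora's coarse graining \cite{Pi}, a Peierls
argument for renormalized contours, a surgery along minimal sections, and the
result of \cite{CP} that the surface tension is insensitive to FK boundary
conditions. The coarse graining requires percolation in slabs. This was later
proved for all $\beta>\beta_c$ by Bodineau \cite{Bo2}; a shorter proof is due to
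Severo \cite{Se}, and an extension to other spin models to \cite{GKPPS}. We know
of no earlier derivation for $d\ge3$ that avoids the coarse graining. None of
the tools listed in this paragraph is used below.

\subsection{Microscopic model: Bulk phases}\label{s:bulk}
Let $d\ge2$. The couplings $J_x=J_{-x}\ge0$ vanish for $|x|\ge R$, and the
pairs $\{x,y\}$ with $J_{x-y}>0$ form a connected graph on $\Z^d$. A pair of
spins has Boltzmann weight $\exp(\beta J_{x-y}\sigma_x\sigma_y)$. We fix
$\beta>\beta_c$, and write $m^*=m^*(\beta)>0$ for the spontaneous magnetization.

We use the following textbook facts \cite{FV,Gr}. With $+$ boundary condition,
every spin has mean at least $m^*$. The pressure $p(a)$ of the model with the
extra weight $\exp(a\sum_x\sigma_x)$ has right derivative $m^*$ at $a=0$. In zero
field, spins are obtained by giving independent fair signs to the clusters of an
FK configuration $\omega$. FK measures satisfy the FKG inequality and increase
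with the couplings. Their free and wired limits $\phi^{\rm f}_b$ and
$\phi^{\rm w}_b$ at inverse temperature $b$ are ergodic, have at most one infinite
cluster, and coincide for all but countably many $b$. Finally,
$\phi^{\rm w}_b(0\leftrightarrow\infty)=m^*(b)$.

Of the two assumptions on $\beta$ made in \cite{BIV} we keep only the first:
\[
\textbf{(A1)}\qquad\phi^{\rm f}_\beta=\phi^{\rm w}_\beta .
\]
It is now known to hold for every $\beta$; see \cite{Bo3} and
\cite[Corollary~3]{Ra}.

\subsection{Microscopic model: Surface tension and wall free energy}\label{s:tension}
For a unit vector $\vec n$, choose $j$ with $|n_j|$ maximal and put
\[
\Lambda_{M,L}(\vec n)=\{x\in\Z^d:\ |x_i|\le L\text{ for }i\ne j,\ \ |x\cdot\vec n|\le M\}.
\]
The mid-section of this box has area $(2L)^{d-1}/|n_j|$. Let $Z^+$ and $Z^\pm$ be
its partition functions with the boundary conditions $+$ and
$\sign(x\cdot\vec n)$, where $\sign0=1$. Put
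$T_{M,L}(\vec n)=\log(Z^+/Z^\pm)$.

In the presence of the wall, spins live only on $\{x_d>0\}$, and the spin at $x$
has the extra weight $\exp(\beta\eta_{x_d}\sigma_x)$. The numbers
$\eta_1,\dots,\eta_r$ are all nonnegative or all nonpositive, and $\eta_i=0$ for
$i>r$. Enlarging $R$, we assume $r\le R$. Put
\[
\D_{M,L}=\{x\in\Z^d:\ -L<x_i\le L\text{ for }i<d,\ \ 0<x_d\le M\}.
\]
Let $Z^{\eta,+}$ and $Z^{\eta,-}$ be the partition functions of $\D_{L,L}$ with
$+$ and $-$ spins on the rest of the half-space, and put
$T^\eta_L=\log(Z^{\eta,+}/Z^{\eta,-})$. The parameters of $\cW$ are
\begin{equation}\label{limits}
\tau(\vec n)=\lim_{M,L\to\infty}\frac{|n_j|\,T_{M,L}(\vec n)}{(2L)^{d-1}},
\qquad
\Delta=\lim_{L\to\infty}\frac{T^\eta_L}{(2L)^{d-1}} .
\end{equation}
As in \cite{BIV}, we rely on the classical results that give the statement its
meaning: these limits exist \cite{MMR,FP}, the function $\tau$ extends to a norm
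\cite{MMR,LP}, and $|\Delta|\le\tau(\vec e_d)$ \cite{FP}.

\subsection{The result}
The vessel $\Omega$ is a product of intervals $(p_i,p_i']$ with integer endpoints
and $p_d=0$. Its \emph{base} is its face in $\{x_d=0\}$. Let $\mu_N$ be the Gibbs
measure on $\Omega_N=N\Omega\cap\Z^d$ with wall field $\eta$ and with $+$ spins on
the rest of the half-space. The choice $\Omega=(-1,1]^{d-1}\times(0,1]$ gives the
lattice box of \cite{BIV}. We always rescale lengths by $1/N$.

The cells $N^{-1}(x+(-1,0]^d)$, $x\in\Omega_N$, tile $\Omega$. Let $\sigma^N$ be
the function equal to $\sigma_x$ on the cell of $x$, and let
$\mathbf M_N=|\Omega|^{-1}\int_\Omega\sigma^N$. Starting from a corner, cut $\Omega$
into cubes of side $K/N$. The local magnetization $\cM_{N,K}$ equals the average
of $\sigma^N$ on each complete cube, and $0$ on what is left over. The profile of
a droplet $A$ of the minus phase is $m^*s_A$, where $s_A=1-2\cdot\mathbf 1_A$. Put
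\[
v(m)=|\Omega|\,\frac{m^*-m}{2m^*},\qquad w^*(m)=\cW\big(\cK(v(m))\big).
\]
Let $\bar m$ be the least $m$ for which a horizontal translate of $\cK(v(m))$ fits
in $\overline\Omega$. Let $\mathfrak K(m)$ be the set of translates
$A\subset\overline\Omega$ of $\cK(v(m))$ with $\cW(A)=w^*(m)$.

\begin{thm}\label{thmA}
Let $\beta>\beta_c$ satisfy {\bf(A1)}, let $\eta$ have constant sign, and suppose
that $\Delta>-\tau(\vec e_d)$. For every $m\in(\bar m,m^*)$,
\[
\lim_{N\to\infty}\frac{\log\mu_N(\mathbf M_N\le m)}{N^{d-1}}
=\lim_{N\to\infty}\frac{\log\mu_N(\mathbf M_N<m)}{N^{d-1}}=-w^*(m).
\]
\end{thm}

\begin{thm}\label{thmB}
Under the same assumptions, for every $\delta>0$ there is $K_0$ such that, for
every sequence $K_N\to\infty$ with $K_N=o(N)$,
\[
\lim_{N\to\infty}\ \min_{K_0\le K\le K_N}
\mu_N\Big(\min_{A\in\mathfrak K(m)}\|\cM_{N,K}-m^*s_A\|_{L^1(\Omega)}\le\delta
\ \Big|\ \mathbf M_N\le m\Big)=1 .
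\]
\end{thm}

These are Theorems~1.1 and~1.2 of \cite{BIV}. There, slab percolation is also
assumed, the scales are dyadic, and $K_N=N^\nu$ with $\nu<1/d$.

\subsection{Structure of the paper and sources of the ideas}
We apply the field $\lambda s_A/N$ to the system, and consider the free energy $F$
gained by making all the fields positive. Monotonicity bounds $F$ from above when
spins are frozen, and from below when bonds are cut. Freezing leaves boxes with
fixed boundary spins, as in \eqref{limits}. Cutting leaves free boxes in a weak
field. The main observation, in Section~\ref{s:dup}, is that the two can be
compared by concavity: \emph{a boundary condition placed at a random height is, on
average, a weak bulk field}. Section~\ref{s:prof} shows that only profiles
$m^*s_A$ with $A$ of finite perimeter matter. Section~\ref{s:proofs} completes the
proofs. Besides the facts quoted above, we use only standard results on sets of
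finite perimeter and coverings \cite{EG}, and the continuity of mixed volumes
\cite{Sc}.

The inequalities of Lemma~\ref{l:ineq} are classical \cite{Gi,Le1,Le2,EM}; we
include their proof. Inequalities of this kind were applied to the wall free
energy in \cite{FP}, and to random wall fields in \cite{DT}. Fields of order $1/N$
appear in the planar theory \cite{SS}. Our random height takes the place of the
minimal section of \cite{Bo1}, and the covering in Proposition~\ref{p:cut} is the
usual one \cite{ABCP,Ce}. Bounding the gradient of the magnetization by a
derivative in $\beta$ is the idea of Lebowitz and Pfister \cite{LP}. Working at a
slightly smaller $\beta$ is a form of sprinkling, as in \cite{Se}, and
Lemma~\ref{l:left} is the argument of \cite{BK}. What we believe to be new is the
comparison in Lemma~\ref{l:box}, the multiscale proof of Theorem~\ref{t:sat}, and
the reduction of the theorems to these two statements.

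Constants $C$ depend only on $d,J,\beta,\eta,\Omega$. In bounds of the form
$e^{-cN^d}$, the constant $c>0$ may depend on all the parameters fixed before the
size of the system.

\section{Duplicated Representation}\label{s:dup}

\subsection{Correlation inequalities}
On a finite set $V$ with couplings $j_{xy}\ge0$, put
$Z(h)=\sum_\sigma\exp\big(\sum_{\{x,y\}}j_{xy}\sigma_x\sigma_y+h\cdot\sigma\big)$, and
write $\langle\cdot\rangle_h$ for the corresponding expectation. For
$g,k\in[0,\infty)^V$ define
\[
F(g,k)=\log\frac{Z(g+k)}{Z(g-k)} .
\]
By spin flip, $F(g,k)=F(k,g)$ and $F(0,k)=0$.

\begin{lem}\label{l:ineq}
Let $\bar u_x=\langle\sigma_x\rangle_{g+k}$ and $u_x=\langle\sigma_x\rangle_{g-k}$.
\begin{enumerate}
\item[(a)] $|u_x|\le\bar u_x$, and $F$ is nondecreasing and $2$-Lipschitz in each of
the variables $g_x,k_x,j_{xy}$.
\item[(b)] $\partial F/\partial j_{xy}\ge|\bar u_xu_y-u_x\bar u_y|$.
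\item[(c)] $\partial^2F/\partial g_x\partial g_y\le0$ for all $x,y\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
Sample $\sigma$ and $\sigma'$ independently in the fields $g+k$ and $g-k$. The
variables $t=(\sigma+\sigma')/2$ and $q=(\sigma-\sigma')/2$ have weight
\[
\exp\Big(2\sum j_{xy}(t_xt_y+q_xq_y)+2g\cdot t+2k\cdot q\Big),
\]
where each $(t_x,q_x)$ ranges over $(\pm1,0),(0,\pm1)$. All moments of the uniform
measure on these four points are nonnegative. Expanding the exponential, we see
that every monomial in $t$ and $q$ has nonnegative mean. Parts (a) and (b) follow
from
\begin{gather*}
\partial_{g_x}F=\bar u_x-u_x=2\langle q_x\rangle,\qquad
\partial_{k_x}F=\bar u_x+u_x=2\langle t_x\rangle,\\
\partial_{j_{xy}}F=2\langle q_xt_y+t_xq_y\rangle,\qquad
\bar u_xu_y-u_x\bar u_y=2\langle q_xt_y-t_xq_y\rangle .
\end{gather*}

For (c), take an independent copy $(\tilde t,\tilde q)$, and put
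$t^\pm=t\pm\tilde t$ and $q^\pm=\tilde q\pm q$. The joint weight is again the
exponential of a polynomial with nonnegative coefficients in these four variables.
At a single site, the uniform measure is invariant under a simultaneous change of
sign of $(t^+,t^-)$, of $(q^+,q^-)$, or of $(t^-,q^-)$. So a moment vanishes unless
its four exponents have the same parity. In that case it is nonnegative, since
$t^2+q^2=1$ gives $t^+t^-q^+q^-=(t^2-\tilde t^2)^2$. Expanding as before, we get
\[
\partial_{g_x}\partial_{g_y}F
=4\big(\langle q_xt_y\rangle-\langle q_x\rangle\langle t_y\rangle\big)
=-2\langle q^-_xt^-_y\rangle\le0.\qedhere
\]
\end{proof}

\subsection{Cutting, freezing and averaging}
For $V\subset\Z^d$, let $F_V$ be the function $F$ for the couplings $\beta J_{x-y}$
inside $V$. It is nonnegative, and additive over parts that do not interact.
\emph{Cutting} bonds therefore gives
\begin{equation}\label{cut}
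F_V(g,k)\ge\sum_iF_{V_i}(g,k)\qquad\text{for disjoint }V_i\subset V .
\end{equation}
Next, split $V$ into three sets $U,V^+,V^-$, and send $g$ to infinity on $V^+$ and
$k$ to infinity on $V^-$. This increases $F$. We say that $V^\pm$ has been
\emph{frozen} to $\pm$. Computing the limit gives
\begin{equation}\label{freeze}
F_V(g,k)\le F_U(g+\psi^+,k+\psi^-)
+2\beta\sum_{x\in V^+,\,y\in V^-}J_{x-y}+2\sum_{x\in V^+}k_x+2\sum_{x\in V^-}g_x,
\end{equation}
where $\psi^\pm_x=\beta\sum_{y\in V^\pm}J_{x-y}$ is the \emph{field exerted by} $V^\pm$.

\begin{lem}\label{l:avg}
Let $g'\ge0$ be a bounded random field with $\E g'\le\eps g$ at every site. Then
\[
\E F(g',k)\le(1+\eps)F(g,k).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:ineq}, $F(\cdot,k)$ is nondecreasing, and concave along every
nonnegative direction. With $\nabla F$ its gradient at $g$, this gives
\[
F(g',k)\le F(g+g',k)\le F(g,k)+g'\cdot\nabla F,
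\qquad
g\cdot\nabla F\le F(g,k)-F(0,k)=F(g,k).
\]
Take the expectation of the first inequality and use $\nabla F\ge0$.
\end{proof}

\subsection{Representation of the surface tension and of the wall free energy}
Boundary conditions are fields. Thus $T_{M,L}(\vec n)=F_{\Lambda_{M,L}}(\psi^+,\psi^-)$,
where $\psi^\pm$ is exerted by the exterior sites with spin $\pm$. Similarly, put
$\hat\eta_x=\beta|\eta_{x_d}|$. Then $T^\eta_L$, and hence $\Delta$, has the sign of
$\eta$, and $|T^\eta_L|=F_{\D_{L,L}}(\hat\eta,\psi)$, where $\psi$ is exerted by the
rest of the half-space. The next lemma trades these boundary conditions for weak
fields.

\begin{lem}\label{l:box}
Let $2R\le M\le L$ and $a>0$. Write $\Lambda=\Lambda_{M,L}(\vec n)$ and
$\Lambda^\pm=\{x\in\Lambda:\sign(x\cdot\vec n)=\pm1\}$. Then
\begin{align*}
T_{M,L}(\vec n)&\le\Big(1+\frac C{aM}\Big)^2
F_\Lambda(a\mathbf 1_{\Lambda^+},a\mathbf 1_{\Lambda^-})+CML^{d-2},\\
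|T^\eta_L|&\le\Big(1+\frac C{aM}\Big)F_{\D_{M,L}}(\hat\eta,a)+CML^{d-2}.
\end{align*}
\end{lem}

\begin{proof}
Let $z,z'$ be independent and uniform in $[R,M]$. In $\Lambda$, freeze the sites with
$x\cdot\vec n>z$ to $+$ and those with $x\cdot\vec n<-z'$ to $-$. The three sums in
\eqref{freeze} vanish. Remove the fields at the sites within distance $R$ of the
lateral faces, at a cost of at most $CML^{d-2}$. The two remaining fields are
bounded by $\hat J=\beta\sum_xJ_x$ and are supported, respectively, in
\[
S^+=\{x\in\Lambda^+:z-R<x\cdot\vec n\le z\},\qquad
S^-=\{x\in\Lambda^-:z'-R<-x\cdot\vec n\le z'\}.
\]
By monotonicity and \eqref{cut},
\[
T_{M,L}(\vec n)\le F_\Lambda(\hat J\mathbf 1_{S^+},\hat J\mathbf 1_{S^-})+CML^{d-2}.
\]
A site of $\Lambda^\pm$ lies in $S^\pm$ with probability at most $2R/M$. Average over
$z$ and then over $z'$, using Lemma~\ref{l:avg} each time with $\eps=2R\hat J/(aM)$.

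For the second bound, freeze the sites of $\D_{L,L}$ with $x_d>z$ to $-$. They carry
no wall field, so the same steps give
$|T^\eta_L|\le F_{\D_{M,L}}(\hat\eta,\hat J\mathbf 1_{\{z-R<x_d\le z\}})+CML^{d-2}$.
Average over $z$.
\end{proof}

\subsection{Representation of the state in the vessel}
Let $A\subset\Omega$ be measurable. We measure how far a configuration is from the
droplet $A$ by the single number
\[
X_A=\int_\Omega(m^*-s_A\sigma^N),\qquad\text{and put}\quad
\cL_N(A,\lambda)=\log\mu_N\big(e^{-\lambda N^{d-1}X_A}\big),\quad\lambda>0 .
\]
Let $s_x\in[-1,1]$ be the average of $s_A$ over the cell of $x$, and let $\psi$ be the
field exerted on $\Omega_N$ by the rest of the half-space. Define
$F_N(A,\lambda)=F_{\Omega_N}(g,k)$ with
\begin{equation}\label{fields}
g_x=\frac\lambda N\,\frac{1+s_x}2+\beta(\eta_{x_d})_++\psi_x,\qquad
k_x=\frac\lambda N\,\frac{1-s_x}2+\beta(\eta_{x_d})_- .
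\end{equation}
We call the terms containing $\lambda$ the \emph{weak fields}. The quantity $F_N$ is
nondecreasing in $\lambda$. The field $g-k$ is the field of $\mu_N$ plus $\lambda s/N$,
while $g+k$ does not depend on $A$. Therefore
\begin{equation}\label{identity}
\cL_N(A,\lambda)+F_N(A,\lambda)=\cL_N(\emptyset,\lambda)+F_N(\emptyset,\lambda).
\end{equation}

\section{Magnetization Profiles}\label{s:prof}

In this section errors $e^{CN^{d-1}}$ are harmless, so we work mostly on the torus
$\T=(\Z/n\Z)^d$, with $n$ a large power of $2$. Let $\P_b$ be its zero field Gibbs
measure at inverse temperature $b$, coupled with the FK configuration $\omega$. To
compare with $\mu_N$, we take for $n$ the least power of $2$ exceeding all sides of
$\Omega_N$, and regard $\Omega_N$ as a subset of $\T$. Only $CN^{d-1}$ boundary terms
distinguish the two models, so
\begin{equation}\label{compare}
\mu_N(E)\le e^{CN^{d-1}}\P_\beta(E)
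\quad\text{for every event $E$ depending on the spins in $\Omega_N$.}
\end{equation}
We write $M_B$ for the average spin in a set $B$.

\subsection{Excess magnetization}

\begin{lem}\label{l:excess}
For every $\delta>0$ there are $K_0$ and $c>0$ with the following property. Let
$V=\Omega_N$ with the measure $\mu_N$, or $V=\T$ with the measure $\P_\beta$. For any
family of disjoint cubes $B\subset V$ of side at least $K_0$, the probability that
$\sum_B|B|(|M_B|-m^*)_+\ge\delta|V|$ is at most $e^{-c|V|}$.
\end{lem}

\begin{proof}
Choose $a>0$ with $p(a)-p(0)<a(m^*+\delta/4)$. If $K_0$ is large then, given any
spins outside $B$, both variables $e^{\pm a|B|M_B}$ have mean at most
$e^{a|B|(m^*+\delta/4)}$. So $e^{a|B|(|M_B|-m^*)_+}$ has conditional mean at most
$1+2e^{a\delta|B|/4}\le e^{a\delta|B|/2}$. Integrate out the cubes one at a time and
apply Markov's inequality.
\end{proof}

As a consequence, for every $\delta>0$ there are $K_0$ and $c>0$ such that, for each
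$K\ge K_0$, outside an event of $\mu_N$-probability at most $e^{-cN^d}$,
\begin{equation}\label{strong}
\|\cM_{N,K}-m^*s_A\|_{L^1(\Omega)}\le X_A+\delta+CK/N
\qquad\text{for all convex }A\subset\overline\Omega .
\end{equation}
Indeed, $|y-m^*s|\le(m^*-sy)+2(|y|-m^*)_+$ for $y\in\R$ and $s=\pm1$. Moreover,
$s_A\cM_{N,K}$ and $s_A\sigma^N$ have the same integral on each complete cube that does
not meet $\partial A$, and the rest of $\Omega$ has volume at most $CK/N$. Since
$|X_A|\le2|\Omega|$ and $\delta$ is arbitrary, \eqref{strong} also shows that, for
convex or empty $A$, fixed $\lambda,H>0$, any events $E_N$ and large $N$,
\begin{equation}\label{nogain}
\mu_N\big(e^{-\lambda N^{d-1}X_A}\mathbf 1_{E_N}\big)
\le e^{o(N^{d-1})}\mu_N(E_N)+e^{-HN^{d-1}} .
\end{equation}

\subsection{Functions of bounded variation}
Put $\beta_0=(\beta_c+\beta)/2$ and $\Phi_b(h)=\log\E_b\,e^{h\cdot\sigma}$. Given
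$s:\T\to[-1,1]$ and a constant $a>0$, put
\[
G(b,a)=\Phi_b(a)-\Phi_b(as)=F\Big(a\,\frac{1+s}2,\ a\,\frac{1-s}2\Big),
\]
where $F$ is taken on $\T$ with couplings $bJ$. Then $0\le G\le an^d$, and $G$ is
nondecreasing in $b$. Taking $s=0$ shows that $\Phi_b(a)$ has the same two properties.
Let $u_x$ be the mean of $\sigma_x$ in the field $as$, and let $\bar u$ be its mean in
the constant field $a$. Write $\operatorname{TV}(u)=\sum_{x,i}|u_{x+\vec e_i}-u_x|$.

\begin{lem}\label{l:grad}
There is $C_0$ such that, for $b\in[\beta_0,\beta]$ and $a\ge C_0/n$,
\[
\bar u\ge\tfrac12m^*(\beta_0),\qquad
\operatorname{TV}(u)\le C\,\partial_bG,\qquad
\sum_x|\bar us_x-u_x|\le\partial_aG .
\]
\end{lem}

\begin{proof}
Convexity gives $a\bar un^d\ge\Phi_b(a)$. Passing to the $+$ boundary condition and
using Jensen's inequality gives $\Phi_b(a)\ge am^*(\beta_0)n^d-Cn^{d-1}$. This proves
the first bound. By Lemma~\ref{l:ineq}(b),
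$\partial_bG\ge\bar u\sum_{\{x,y\}}J_{x-y}|u_x-u_y|$. The second bound follows, since
each $\vec e_i$ is a finite sum of steps with $J>0$. Finally,
$\partial_aG=\sum_x(\bar u-s_xu_x)$, and
$(\bar u-s_xu_x)\pm(\bar us_x-u_x)=(1\pm s_x)(\bar u\mp u_x)\ge0$.
\end{proof}

\begin{lem}\label{l:per}
If $H=\sup_\lambda\liminf_NN^{1-d}F_N(A,\lambda)$ is finite, then $A$ has finite
perimeter.
\end{lem}

\begin{proof}
Extend the cell averages $s_x$ by $+1$ to $\T$. Deleting $CN^{d-1}$ couplings and
using Lemma~\ref{l:ineq}(a), we get $G(\beta,\lambda/N)\le F_N(A,\lambda)+CN^{d-1}$.
Let $f$ be smooth, with compact support in the interior of $\Omega$ and $|f|\le1$. Put
$f_x=f(x/N)$ on $\Omega_N$ and $f_x=0$ elsewhere, and take
$\lambda\ge2\max(C_0,\|\nabla f\|_\infty)$. Write $\bar us=(\bar us-u)+u$ and sum by
parts in the second term. Lemma~\ref{l:grad} gives
\[
\Big|\sum_xs_x(f_{x+\vec e_i}-f_x)\Big|
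\le C\Big(\frac\lambda{2N}\,\partial_aG+(\beta-\beta_0)\,\partial_bG\Big)
\]
at every point of the segment from $(\beta_0,\lambda/2N)$ to $(\beta,\lambda/N)$.
Integrating along the segment bounds the left side by $C\,G(\beta,\lambda/N)$. Divide
by $N^{d-1}$ and let $N\to\infty$, to get $|\int_A\partial_if|\le C(H+1)$. So $A$ has
finite perimeter in the interior of the box $\Omega$, and hence in $\R^d$.
\end{proof}

\subsection{Saturation theorem for macroscopic blocks}
It remains to rule out fine mixtures of the two phases. The next lemma is the only
place where {\bf(A1)} is used.

\begin{lem}\label{l:left}
For every $\delta>0$ there is $\beta_1\in(\beta_0,\beta)$ such that
$\phi^{\rm f}_{\beta_1}(x\leftrightarrow y)\ge(m^*)^2-\delta$ for all $x,y\in\Z^d$.
\end{lem}

\begin{proof}
Put $\theta(b)=\phi^{\rm f}_b(0\leftrightarrow\infty)$. By FKG and uniqueness of the
infinite cluster, $\phi_b^{\rm f}(x\leftrightarrow y)\ge\theta(b)^2$. By {\bf(A1)},
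$\theta(\beta)=m^*$. So it suffices to show that $\theta$ is left continuous at $\beta$.

Fix $\beta'\in(\beta_c,\beta)$ at which the free and wired measures agree. Then
$\omega'\sim\phi^{\rm f}_{\beta'}$ has an infinite cluster almost surely. For
$b\in(\beta',\beta)$, couple $\omega'\le\omega$ with $\omega\sim\phi^{\rm f}_b$. Along a
sequence $b\uparrow\beta$ these couplings converge weakly. In the limit
$\omega\sim\phi^{\rm f}_\beta$, because the increasing limits in $b$ and in the volume
commute. For a box $\Lambda$, let $E_\Lambda$ be the event that an $\omega$-open path in
$\Lambda$ joins $0$ to an infinite cluster of $\omega'$. Its probability is at most
$\theta(b)$. It passes to the limit: the law of $\omega'$ is fixed, so $E_\Lambda$ is
approximated by local events uniformly in $b$. In the limit coupling, uniqueness of
the infinite cluster of $\omega$ shows that the probability of $E_\Lambda$ tends to
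$\theta(\beta)$ as $\Lambda\uparrow\Z^d$.
\end{proof}

For dyadic $\ell\le n$, cut $\T$ into the dyadic blocks of side $\ell$, and let $M_\ell$
be the function equal to $M_B$ on each block $B$. Write $\|f\|=n^{-d}\sum_x|f_x|$.

\begin{thm}\label{t:sat}
Let $\delta,H>0$. For every sufficiently small dyadic $\eps$ and all large $n$,
\[
\P_\beta\big(\big\|\,|M_{\eps n}|-m^*\big\|>\delta\big)\le e^{-Hn^{d-1}} .
\]
\end{thm}

\begin{proof}
It is enough to prove this with $25\delta/m^*$ in place of $\delta$. Take $\beta_1$ from
Lemma~\ref{l:left}, and put $L=\eps n$.

\smallskip
\emph{Step 1. The magnetization barely changes between a fixed scale and the scale $L$.}
We show that if the dyadic $K\ge16$ is large and $\eps$ is small, then for each large
$n$ there is $b\in[\beta_1,\beta]$ with
\begin{equation}\label{scales}
\P_b(\|M_K-M_L\|>\delta)\le
p_n:=(\log_2n)\exp\big(-\tfrac12\eps^{-1/4}n^{d-1}\big).
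\end{equation}
For dyadic $\ell$ with $K\le\ell<L$, put
\[
\gamma_\ell=\ell^{-1/4}+(\ell/n)^{1/4},\qquad
a_\ell=\frac{\gamma_\ell^2}\ell,\qquad
e_\ell(b)=\frac{\Phi_b(a_\ell)-\Phi_{b-\gamma_\ell}(a_\ell)}{a_\ell n^d}.
\]
The sum $\zeta=\sum_\ell\gamma_\ell$ is at most $C(K^{-1/4}+\eps^{1/4})$, and
$a_\ell n\ge\eps^{-1/2}$. So we may assume $\zeta\le\beta_1-\beta_0$ and
$a_\ell\ge C_0/n$. As $\Phi_b(a)/(an^d)$ is nondecreasing in $b$ with values in $[0,1]$,
we have $\int_{\beta_1}^\beta e_\ell(b)\,db\le\gamma_\ell$. We can therefore fix
$b\in[\beta_1,\beta]$ with $\sum_\ell e_\ell(b)\le\zeta/(\beta-\beta_1)$.

Call $s:\T\to\{\pm1\}$ an \emph{$\ell$-pattern} if it is constant on each $\ell$-block
and has zero sum on each $2\ell$-block. Fix one, and drop the index $\ell$ from
$\gamma$ and $a$. Since $0\le G\le an^d$, there is $b'\in[b-\gamma,b]$ with
$\partial_bG(b',a)\le an^d/\gamma$. At $b'$, apply in turn convexity, the Poincar\'e
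inequality in each $2\ell$-block, and Lemma~\ref{l:grad}:
\[
\Phi_{b'}(as)\le a\,s\cdot u\le Ca\ell\operatorname{TV}(u)
\le C_1a^2\ell n^d/\gamma=C_1\gamma an^d .
\]
Since $G(b,a)\ge G(b',a)$, we deduce that
\[
\Phi_b(as)\le\Phi_b(a)-\Phi_{b'}(a)+\Phi_{b'}(as)\le(e_\ell(b)+C_1\gamma)\,an^d .
\]
By Markov's inequality,
\begin{equation}\label{pattern}
n^{-d}\,s\cdot\sigma\le e_\ell(b)+(C_1+1)\gamma_\ell
\end{equation}
fails with $\P_b$-probability at most $\exp(-\gamma^3n^d/\ell)$. There are at most
$2^{(n/\ell)^d}$ patterns, and the two terms of $\gamma$ give
\[
\gamma^3n^d/\ell\ge\ell^{-7/4}n^d\ge2(n/\ell)^d,\qquad
\gamma^3n^d/\ell\ge\eps^{-1/4}n^{d-1}.
\]
Thus \eqref{pattern} holds for all $\ell$ and all $\ell$-patterns, outside an event of
probability at most $p_n$.

On a $2\ell$-block $B$, expand $M_\ell-M_{2\ell}=\sum_\chi c_\chi(B)\chi$ in the $2^d-1$
Haar functions $\chi$ of $B$. These take the values $\pm1$ and have zero sum, and
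$c_\chi(B)$ is the average of $\chi\sigma$ over $B$. For each type $\chi$, the average of
$|c_\chi(B)|$ over the blocks is $n^{-d}s\cdot\sigma$, where $s$ is the $\ell$-pattern
equal to $\sign(c_\chi(B))\chi$ on $B$. So \eqref{pattern} implies
\[
\|M_K-M_L\|\le\sum_\ell\|M_\ell-M_{2\ell}\|
\le2^d\Big(\frac1{\beta-\beta_1}+C_1+1\Big)\zeta .
\]
This is at most $\delta$ for large $K$ and small $\eps$, which proves \eqref{scales}.

\smallskip
\emph{Step 2. Return to $\beta$.}
For an FK cluster $\mathcal C$ and a block $B$, put
$\alpha_{\mathcal C}=|\mathcal C\cap B|/|B|$. Let $Q_\ell(\omega)$ be the average of
$\sum_{\mathcal C}\alpha_{\mathcal C}^2$ over the $\ell$-blocks. It is the proportion of
connected pairs among the pairs of sites in a common $\ell$-block. So it is increasing
in $\omega$, and $Q_\ell=\E_b(\|M_\ell^2\|\mid\omega)$.

The law of $\omega$ under $\P_b$ dominates the product of the free FK measures at
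$\beta_1$ on blocks of a fixed dyadic side $K'\ge K$. If $K'$ is large, Lemma~\ref{l:left}
shows that $Q_K$ has mean at least $(m^*)^2-2\delta$ under this product. By Hoeffding's
inequality, $\P_b(Q_K<(m^*)^2-3\delta)\le e^{-cn^d}$. Moreover,
\[
Q_K-Q_L\le2\,\E_b(\|M_K-M_L\|\mid\omega)
\le2\delta+4\,\P_b(\|M_K-M_L\|>\delta\mid\omega).
\]
By \eqref{scales}, this exceeds $6\delta$ with probability at most $p_n/\delta$. Since
$Q_L$ is increasing and $b\le\beta$,
\begin{equation}\label{QL}
\P_\beta\big(Q_L<(m^*)^2-9\delta\big)\le e^{-cn^d}+p_n/\delta .
\end{equation}

\smallskip
\emph{Step 3. From clusters to spins.}
We now work under $\P_\beta$. Fix one of the $\eps^{-d}$ blocks $B$ of side $L$, and call
a cluster large if $\alpha_{\mathcal C}\ge\delta$. Let $S$ be the sum and $\alpha$ the
maximum of $\alpha_{\mathcal C}$ over the large clusters, both $0$ if there are none. Let
$Y$ be the contribution of the other clusters to $M_B$. Given $\omega$ and $Y$, with
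probability at least $2^{-1/\delta}$ all large clusters receive the sign of $Y$, and
then $|M_B|=S+|Y|$. By Lemma~\ref{l:excess},
\[
\P_\beta(S+|Y|>m^*+\delta)\le2^{1/\delta}\,\P_\beta(|M_B|>m^*+\delta)
\le2^{1/\delta}e^{-cn^d}.
\]
When $S+|Y|\le m^*+\delta$, we have
\[
2\alpha-m^*-\delta\le|M_B|\le m^*+\delta,\qquad
\sum_{\mathcal C}\alpha_{\mathcal C}^2\le\alpha S+\delta\le\alpha m^*+2\delta,
\]
and hence $m^*|M_B|\ge2\sum_{\mathcal C}\alpha_{\mathcal C}^2-(m^*)^2-5\delta$. Suppose
that this is the case in every block, and that $Q_L\ge(m^*)^2-9\delta$. Averaging over
the blocks gives $\|M_L\|\ge m^*-23\delta/m^*$. Together with $|M_L|\le m^*+\delta$, this
yields $\||M_L|-m^*\|\le25\delta/m^*$. By \eqref{QL}, the theorem follows as soon as
$\eps^{-1/4}>2H$.
\end{proof}

\section{The proofs}\label{s:proofs}

For $A\subset\Omega$ of finite perimeter, let $\Gamma=\partial^*A\cap\{x_d>0\}$. Let
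$\Gamma_0$ be the part of the base that faces the phase opposed by the wall. It is the
part inside $\partial^*A$ if $\eta\ge0$, and the part outside $\partial^*A$ otherwise.
Put $W_0=0$ in the first case, and $W_0=|\Delta|\,\cH(\text{base})$ in the second. In
both cases,
\begin{equation}\label{shift}
\cW(A)+W_0=\int_\Gamma\tau(\vec n)\,d\cH+|\Delta|\,\cH(\Gamma_0).
\end{equation}
We first compare $F_N$ with \eqref{shift}, and then deduce the bounds on
probabilities.

\subsection{Approximation by freezing}
Call $P\subset\overline\Omega$ \emph{admissible} if it is empty, or is a convex polytope
with nonempty interior that meets $\partial\Omega$ at most in the relative interior of
the base.

\begin{pro}\label{p:freeze}
For admissible $P$ and every $\lambda>0$,
\[
\limsup_{N\to\infty}N^{1-d}F_N(P,\lambda)\le\cW(P)+W_0 .
\]
\end{pro}

\begin{proof}
Fix a large integer $L$. Pave each facet of $NP$ that is not in the wall by lattice
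translates of $\Lambda_{L,L}(\vec n)$, where $\vec n$ is its normal. Their centers lie
within distance $1$ of the facet, and project along $\vec e_j$ onto a grid of spacing
$2L+R$. In the same way, pave $N\Gamma_0$ by horizontal translates of $\D_{L,L}$.
Discard $O_{L,P}(N^{d-2})$ boxes near the relative boundaries of the facets and of
$N\Gamma_0$. Then no two remaining boxes interact, and each is at distance more than $R$
from all faces of $NP$ and $N\Omega$ outside the hyperplane that it paves.

Let $U$ be the union of these boxes. Freeze the other sites of $\Omega_N$, to $-$ in $NP$
and to $+$ outside, and apply \eqref{freeze}. The weak fields enter the right side only
in $U$ and in cells that meet $\partial P$, so removing them costs
$O_{L,P}(\lambda N^{d-2})$. The three sums in \eqref{freeze} then come from the corridors
between the boxes and from the unpaved rims. They total
$O_P(N^{d-1}/L)+O_{L,P}(N^{d-2})$.

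The term $F_U$ is a sum over the boxes. A box on the wall contributes $|T^\eta_L|$. A box
on a facet contributes at most $T_{L,L}(\vec n)+CL^{d-2}$, since the offset of its center
changes at most $CL^{d-2}$ boundary spins. Divide by $N^{d-1}$, let $N\to\infty$ and then
$L\to\infty$, and use \eqref{limits} and \eqref{shift}.
\end{proof}

\subsection{Approximation by cutting}

\begin{pro}\label{p:cut}
For every measurable $A\subset\Omega$,
\[
\lim_{\lambda\to\infty}\liminf_{N\to\infty}N^{1-d}F_N(A,\lambda)\ge\cW(A)+W_0 .
\]
\end{pro}

\begin{proof}
By Lemma~\ref{l:per}, we may assume that $A$ has finite perimeter. Put
$\kappa=\tau(\vec n)$ on $\Gamma$ and $\kappa=|\Delta|$ on $\Gamma_0$. The measure
$\nu=\kappa\,\cH|_{\Gamma\cup\Gamma_0}$ has total mass \eqref{shift}, and
$1/C\le\kappa\le C$ holds $\nu$-almost everywhere. For $y\in\Gamma$, put
$s^y(x)=\sign((x-y)\cdot\vec n_y)$. For $y\in\Gamma_0$, let $s^y$ be the constant sign
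opposite to that of $\eta$.

Fix a small $\eps>0$, and let $\varkappa$ be the volume of the unit ball of $\R^{d-1}$.
By the blow-up and density theorems for sets of finite perimeter \cite[Chapter~5]{EG},
for $\nu$-almost every $y$ and all small $\rho$ the closed ball $B=B(y,\rho)$ has these
properties:
\begin{enumerate}
\item[(i)] $\nu(B)\le(1+\eps)\kappa(y)\varkappa\rho^{d-1}$;
\item[(ii)] $s_A=s^y$ on $B\cap\{x_d>0\}$, except on a set of volume at most
$\eps^4\rho^d$;
\item[(iii)] $B\subset\{x_d>0\}$ if $y\in\Gamma$, and $B\cap\{x_d>0\}\subset\Omega$ if
$y\in\Gamma_0$.
\end{enumerate}
For (ii) on $\Gamma_0$, note that $A$ has normal $-\vec e_d$ at the points of the base in
$\partial^*A$, and density $0$ at $\cH$-almost all its other points. By the
Vitali--Besicovitch theorem, finitely many disjoint such balls carry at least a fraction
$1-\eps$ of the mass of $\nu$.

Let $V_B=NB\cap\Z^d\cap\{x_d>0\}$. These sets may stick out of $\Omega_N$. On
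$\Omega_N\cup\bigcup_BV_B$, let $g,k$ be the fields \eqref{fields} without $\psi$, with
$s_x=1$ outside $\Omega_N$. For large $N$, (iii) gives $k=0$ outside $\Omega_N$. Freezing
the sites there to $+$ exerts a field at most $\psi$. So \eqref{freeze} and \eqref{cut}
give
\begin{equation}\label{balls}
F_N(A,\lambda)\ge\sum_BF_{V_B}(g,k).
\end{equation}

Fix one ball, and put $L=\lfloor\eps\rho N\rfloor$, $M=\eps L$ and $a=1/(\eps M)$. If
$\lambda\ge2/(\eps^3\rho)$ and $N$ is large, then $\lambda/N\ge a$, and we may lower the
strength of the weak fields from $\lambda/N$ to $a$. If $y\in\Gamma$, place in $V_B$
disjoint lattice translates of $\Lambda_{M,L}(\vec n_y)$, centered within distance $1$ of
the equatorial disc of $NB$ normal to $\vec n_y$. If $y\in\Gamma_0$, place disjoint
horizontal translates of $\D_{M,L}$. The boxes have diameter at most $C\eps\rho N$. Using
a grid, we can make the total area of their mid-sections, or bases, at least
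$(1-C\eps)\varkappa(\rho N)^{d-1}$.

Cut $V_B$ into these boxes, and replace the fields in each box by those of
Lemma~\ref{l:box}; recall that $F$ is symmetric in its two arguments. By (ii) and the
Lipschitz bound, the total cost of this replacement is at most
\[
Ca\,\eps^4(\rho N)^d+O(aN^{d-1})\le C\eps(\rho N)^{d-1}+o(N^{d-1}).
\]
Since $aM=1/\eps$ and $M=\eps L$, Lemma~\ref{l:box} and \eqref{limits} show that, for
large $N$, each box contributes at least $\kappa(y)-C\eps$ times its area. Hence, by (i),
\[
\liminf_{N\to\infty}N^{1-d}F_{V_B}(g,k)
\ge(\kappa(y)-C\eps)\varkappa\rho^{d-1}\ge(1-C\eps)\,\nu(B).
\]
Insert this in \eqref{balls}, let $\lambda\to\infty$, and then let $\eps\to0$.
\end{proof}

\subsection{The upper bound}
The space $\mathcal U=\{u\in L^\infty(\Omega):|u|\le1\}$ is compact in the weak-$*$
topology, which is given on $\mathcal U$ by the metric $\sup_B|\int_B(u-u')|$, the
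supremum being over rectangular boxes $B\subset\Omega$. Put $I(u)=\cW(A)$ if $u=m^*s_A$,
and $I(u)=\infty$ if $u$ is not of this form.

\begin{pro}\label{p:upper}
Let $H\in\R$. If $\mathcal F\subset\mathcal U$ is closed and $I(u)>H$ for every
$u\in\mathcal F$, then
\[
\limsup_{N\to\infty}N^{1-d}\log\mu_N(\sigma^N\in\mathcal F)<-H .
\]
\end{pro}

\begin{proof}
By compactness, it suffices to prove this bound for some neighborhood of each $u$ with
$I(u)>H$.

Suppose first that $\delta=\int_\Omega||u|-m^*|$ is positive. The $\eps n$-blocks of $\T$
contained in $\Omega_N$ rescale to at most $C\eps^{-d}$ cubes $B\subset\Omega$ of side at
most $C\eps$. Averages over fine grids approximate $u$ in $L^1$. So for small $\eps$,
uniformly in large $N$, we have $\sum_B\big||\int_Bu|-m^*|B|\big|\ge\delta/2$. The same sum
is at least $\delta/4$ throughout a neighborhood of $u$, which depends on $\eps$ but not
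on $N$. If $\sigma^N$ lies in this neighborhood, then
$\||M_{\eps n}|-m^*\|\ge\delta/C$. For $\eps$ small enough, Theorem~\ref{t:sat} and
\eqref{compare} give the required bound.

Suppose now that $u=m^*s_A$. The event $\{X_A<\delta\}$ says that $\sigma^N$ lies in a
certain neighborhood of $u$. By \eqref{nogain},
$\cL_N(\emptyset,\lambda)\le o(N^{d-1})$. Markov's inequality, the identity
\eqref{identity} and Proposition~\ref{p:freeze} for $P=\emptyset$ give
\[
\limsup_{N\to\infty}N^{1-d}\log\mu_N(X_A<\delta)
\le\lambda\delta+W_0-\liminf_{N\to\infty}N^{1-d}F_N(A,\lambda).
\]
By Proposition~\ref{p:cut}, the right side is less than $-H$ if we take $\lambda$ large
and then $\delta$ small.
\end{proof}

\subsection{The lower bound}

\begin{pro}\label{p:lower}
For admissible $P$ and every $\delta>0$,
\[
\liminf_{N\to\infty}N^{1-d}\log\mu_N(X_P<\delta)\ge-\cW(P).
\]
\end{pro}

\begin{proof}
By \eqref{wulff}, $I(u)>0$ unless $u\equiv m^*$. Proposition~\ref{p:upper} with $H=0$
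then shows that $X_\emptyset\to0$ in probability. By Jensen's inequality,
$\cL_N(\emptyset,\lambda)\ge-o(N^{d-1})$. Fix $\eps\in(0,1)$. In \eqref{identity}, apply
Proposition~\ref{p:cut} to $\emptyset$ and Proposition~\ref{p:freeze} to $P$. For all
large $\lambda$ we obtain
\[
\liminf_{N\to\infty}N^{1-d}\cL_N(P,\lambda)\ge-\cW(P)-\eps .
\]
Put $H=\cW(P)+1$ and take also $\lambda\ge H/\delta$. Splitting the expectation according
to whether $X_P<\delta$, and using \eqref{nogain}, we get
\[
e^{\cL_N(P,\lambda)}\le e^{o(N^{d-1})}\mu_N(X_P<\delta)+2e^{-HN^{d-1}} .
\]
The last term is negligible compared with the left side. Let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorems~\ref{thmA} and~\ref{thmB}}
The set $\mathcal F_m=\{u\in\mathcal U:\int_\Omega u\le m|\Omega|\}$ is closed, and it
contains $m^*s_A$ exactly when $|A|\ge v(m)$. By \eqref{wulff}, $I\ge w^*(m)$ on
$\mathcal F_m$. Proposition~\ref{p:upper} gives
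\[
\limsup_{N\to\infty}N^{1-d}\log\mu_N(\mathbf M_N\le m)\le-w^*(m).
\]

For the converse, let $\bar m<m'<m$. Take a horizontal translate of $\cK(v(\bar m))$ in
$\overline\Omega$ and shrink it towards the center of the base. This gives a horizontal
translate of $\cK(v(m'))$ that meets $\partial\Omega$ only in the relative interior of the
base. Approximate it by the convex hulls $P$ of finite subsets that become dense both in
it and in its bottom face. These polytopes are admissible. Their volumes, the areas of
their bottom faces, and the mixed volumes $\int_{\partial P}\tau(\vec n)\,d\cH$ all
converge. So $|P|\to v(m')>v(m)$ and $\cW(P)\to w^*(m')$.

Once $|P|>v(m)$, we have $\int_\Omega m^*s_P<m|\Omega|$. By \eqref{strong}, for small
$\delta$ and large $N$ the event $\{X_P<\delta\}$ is contained in $\{\mathbf M_N<m\}$, up to
an event of probability $e^{-cN^d}$. Proposition~\ref{p:lower} gives
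\[
\liminf_{N\to\infty}N^{1-d}\log\mu_N(\mathbf M_N<m)\ge-w^*(m').
\]
Letting $m'\uparrow m$ proves Theorem~\ref{thmA}.

Finally, consider the closed set of those $u\in\mathcal F_m$ such that
$\int_\Omega(m^*-s_Au)\ge\delta/3$ for every $A\in\mathfrak K(m)$. By the equality case of
\eqref{wulff}, $I>w^*(m)$ at each of its points. Proposition~\ref{p:upper} and
Theorem~\ref{thmA} show that, given $\mathbf M_N\le m$, with probability tending to $1$
there is $A\in\mathfrak K(m)$ with $X_A<\delta/3$. Now apply \eqref{strong} with $\delta/3$
in place of $\delta$. Its exceptional event has probability at most $e^{-cN^d}$, uniformly
in $K\ge K_0$, so it remains negligible after the conditioning. Since $CK_N/N\le\delta/3$
for large $N$, Theorem~\ref{thmB} follows.\qed

\end{document}
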